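\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\gen}[1]{\langle#1\rangle}

\begin{document}

\title[Spanning double rays in nilpotent groups]{Spanning double rays in Cayley graphs\\ of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the infinite version of Lov\'asz's Hamiltonicity problem for one-ended nilpotent groups: every locally finite connected Cayley graph of such a group has a spanning double ray and a spanning ray. There is no restriction on the nilpotency class, on the torsion, or on the generating set. More generally, the same holds for every finitely generated group that maps onto $\Z^2$ and contains no free subsemigroup of rank two. The proof joins the components of a $2$-factor far from the origin, and it does not require any short cycles in the graph. For generating sets with two elements, we also decompose the Cayley graph into two spanning double rays.
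\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A well-known problem going back to Lov\'asz \cite{Lovasz} asks whether every finite connected Cayley graph has a Hamiltonian path. For infinite Cayley graphs, the corresponding problem is to find a \emph{spanning double ray}, i.e., a two-way infinite path that visits every vertex exactly once. Such a path can exist only if the group has at most two ends. In 1959 Nash-Williams \cite{NW:knights} proved that it always exists for infinite finitely generated abelian groups. See \cite{Witte-Gallian} for a survey of Hamiltonicity in Cayley graphs, and \cite{Seward} for the infinite problem in the context of geometric group theory.

The purpose of this paper is to pass from abelian groups to nilpotent groups.

\begin{theorem}\label{thm:nilpotent}
Let $G$ be a finitely generated nilpotent group that is not virtually cyclic. Then the Cayley graph of $G$ with respect to any finite generating set has a spanning double ray and a spanning ray.
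\end{theorem}

Here a \emph{ray} is a one-way infinite path, and finite groups count as virtually cyclic. The groups in the theorem are exactly the one-ended nilpotent groups.

The earlier results known to us either add edges to the graph or put strong restrictions on the group or its generators. Thomassen \cite{Thomassen} found spanning rays and double rays in squares of one-ended locally finite $2$-connected graphs. Seward \cite{Seward} showed that every infinite finitely generated group with at most two ends has \emph{some} Cayley graph with a spanning double ray. Miraftab and R\"uhmann \cite{Miraftab-Ruhmann} and Lehner, Maghsoudi and Miraftab \cite{LMM} treated special classes, including groups whose commutator subgroup has prime order. For one-ended abelian groups with generators of infinite order, Erde, Lehner and Pitz \cite{ELP} decomposed the whole Cayley graph into spanning double rays. Among finite nilpotent groups, Hamiltonian cycles are known for instance for $p$-groups \cite{Witte} and for groups with cyclic commutator subgroup \cite{Ghaderpour-Morris}.

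In an abelian group, two commuting generators span a square, and neighboring paths can be reconnected across it. Nilpotent groups have Cayley graphs of arbitrarily large girth, so this operation is not available. Moreover, two cosets of a cyclic subgroup that are adjacent at one place usually drift apart, so they must be brought together again before they can be joined.

We fix some conventions. A generating set $S$ of a group $G$ is finite and symmetric, and does not contain the identity. The graph $\Cay(G,S)$ has vertex set $G$ and edges $\{x,xs\}$ with $s\in S$. We say that $G$ has \emph{no free subsemigroup} if for all $u,v\in G$ there are two distinct positive words in two letters that take the same value at $(u,v)$. Every group of subexponential growth has this property.

\subsection{Statement of the results}
Nilpotency enters the proof of Theorem~\ref{thm:nilpotent} only through the two hypotheses of the following more general statement.

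\begin{theorem}[Spanning rays and double rays]\label{thm:main}
Let $G$ be a finitely generated group that has no free subsemigroup and admits a surjective homomorphism onto $\Z^2$. Then for every generating set $S$, the graph $\Cay(G,S)$ has a spanning double ray and a spanning ray.
\end{theorem}

For example, the theorem applies to every generating set of $H\times\Z^2$, where $H$ is any finite group or any finitely generated group of subexponential growth. For torsion-free nilpotent groups there are no exceptions left.

\begin{corollary}\label{cor:torsion-free}
If $G$ is a nontrivial finitely generated torsion-free nilpotent group, then $\Cay(G,S)$ has a spanning double ray for every generating set $S$.
\end{corollary}

Alspach \cite{Alspach} asked for Hamilton decompositions of Cayley graphs of abelian groups. In degree four, our construction can be run in a $2$-factor and in its complement at the same time. This gives such decompositions for non-abelian groups, such as the discrete Heisenberg group and all free nilpotent groups of rank two.

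\begin{theorem}[Decomposition]\label{thm:decomposition}
Let $G$ be as in Theorem~\ref{thm:main}. If $a$ and $b$ generate $G$, then $\Cay(G,\{a^{\pm1},b^{\pm1}\})$ is the edge-disjoint union of two spanning double rays.
\end{theorem}

\subsection{Organization of the paper}
In Section~\ref{sec:prelim} we choose two generators $a,b$ and a height function, and we introduce the rails along which a $2$-factor can be repaired. We then prove the main algebraic statement, Proposition~\ref{prop:correction}. It says that two ascending paths can be steered to a common vertex while their projections to the plane stay close.

In Section~\ref{sec:arches} we cut two such paths at their first contact and obtain an arch that joins two cosets of $\gen a$. In Section~\ref{sec:spanning} we use arches to merge components and prove Theorem~\ref{thm:main}. The overall scheme of that section, in which a growing finite path is preserved while a $2$-factor is modified far away, is the one used in \cite{ELP}.

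Section~\ref{sec:applications} contains the proofs of Theorem~\ref{thm:nilpotent}, Corollary~\ref{cor:torsion-free} and Theorem~\ref{thm:decomposition}. In Section~\ref{sec:sharp} we discuss the hypotheses and the cases that we do not cover.

\section{Preliminaries: coordinates, rails, and error correction}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:spanning}, the group $G$ and the set $S$ are as in Theorem~\ref{thm:main}, and $X=\Cay(G,S)$.

\subsection{Coordinates}

\begin{lemma}\label{lemma:coordinates}
There exist $a,b\in S$, homomorphisms $h,k:G\to\R$, and a set $J\subset S\setminus\gen{a,b}$ such that $\{a,b\}\cup J$ generates $G$,
\[ h(a)=h(b)=1,\qquad k(a)=0,\qquad k(b)=1, \]
and every $s\in J$ satisfies
\begin{equation}\label{eq:jumps}
h(s)\geq0,\qquad -1<k(s)\leq 1,\qquad\text{and}\qquad k(s)\geq0\ \text{ if }h(s)\in\{0,1\}.
\end{equation}
\end{lemma}
\begin{proof}
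Let $\psi:G\to\Z^2$ be a surjective homomorphism, and choose $a,b\in S$ maximizing $\abs{\det(\psi(a),\psi(b))}$. The maximum is positive, so the formula
\[ \psi(g)=\alpha(g)\psi(a)+k(g)\psi(b) \]
defines homomorphisms $\alpha,k:G\to\R$. By Cramer's rule, $\abs{\alpha(s)}\leq1$ and $\abs{k(s)}\leq1$ for all $s\in S$. Set $h:=\alpha+k$ and
\[ J:=\{s\in S\setminus\gen{a,b}:\ h(s)>0,\text{ or }h(s)=0\text{ and }k(s)\geq0\}. \]
For each $s\in S\setminus\gen{a,b}$, the set $J$ contains $s$ or $s^{-1}$. Hence $\{a,b\}\cup J$ generates $G$. The bounds \eqref{eq:jumps} follow from the definition of $J$ and the inequality $k(s)\geq h(s)-1$.
\end{proof}

We fix the data constructed in this proof. We call $h(x)$ the \emph{height} of a vertex $x$, and we write $\varphi:=(h,k)$. A step from $x$ to $xs$ with $s\in J$ is a \emph{jump}, and $xs$ is its \emph{landing vertex}. A \emph{line} is a coset $\ell=x\gen a$, viewed as a double ray in $X$. The function $k$ has a constant value $k(\ell)$ on each line.

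\subsection{Rails and locked lines}
We give each vertex $x$ two \emph{slots}, an upper one $x^+$ and a lower one $x^-$. We form a graph on the set of slots by joining $x^+$ to $(xa)^-$ and to $(xb)^-$. Its edges are identified with the $a$-edges $\{x,xa\}$ and the $b$-edges $\{x,xb\}$ of $X$, and its components are called \emph{rails}. Set
\[ c:=ba^{-1},\qquad\text{so that}\qquad h(c)=0,\quad k(c)=1. \]
Since $xb=xca$, the rail of $x^+$ is the double ray
\begin{equation}\label{eq:rail}
\dots,\ (xa)^-,\ x^+,\ (xca)^-,\ (xc)^+,\ (xc^2a)^-,\ (xc^2)^+,\ \dots
\end{equation}
Rails are an infinite form of the arc-forcing cosets that go back to Rankin \cite{Rankin}.

The \emph{level} of the rail \eqref{eq:rail}, and of each of its slots, is $h(x)$. Thus a slot $y^+$ has level $h(y)$ and a slot $y^-$ has level $h(y)-1$. We read off the following facts from \eqref{eq:rail}.
\begin{enumerate}[label=(R\arabic*)]
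\item\label{R1} The vertices with a slot on a given rail lie in one left coset of $\gen{a,b}$, and their values of $k$ differ by integers.
\item\label{R2} Two slots on the same rail that have the same sign and the same value of $k$ are equal.
\item\label{R3} Slots $x^+$ and $w^-$ on the same rail are adjacent if and only if $k(w)-k(x)\in\{0,1\}$.
\end{enumerate}

\begin{definition}[Alternating set]
A set $D$ of slots is \emph{alternating} if it meets each rail in a finite set whose elements, in their order along the rail, have alternating signs.
\end{definition}

\begin{remark}\label{rmk:matching}
If $D$ is alternating and $\rho$ is a rail, then $\rho\setminus D$ has a perfect matching. Indeed, each of its components is either infinite or a path with an even number of slots. If $\rho\cap D=\emptyset$, we always choose the matching by $a$-edges.
\end{remark}

Consider the abelian subgroups
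\[ Z:=\{z\in\gen c: za=az\}\qquad\text{and}\qquad A:=Z\gen a. \]
Two lines are \emph{locked} if they lie in the same left coset of $A$. In particular, lines that are not locked are distinct. We say that a path \emph{meets} a rail if one of its vertices has a slot on that rail.

\begin{lemma}\label{lemma:locked}
Let $\ell$ and $\ell'$ be lines that are not locked. Then there are arbitrarily high vertices $x\in\ell$ such that $\ell'$ does not meet the rail of $x^+$. For each such $x$, the lines $xb\gen a$ and $\ell'$ are not locked.
\end{lemma}
\begin{proof}
Let $x\in\ell$ and suppose that $\ell'$ meets the rails of both $x^+$ and $(xa)^+$. A line that meets a rail has an $a$-edge on it, so $xc^n\in\ell'$ and $xac^m\in\ell'$ for some $n,m\in\Z$. Comparing heights gives $xc^na=xac^m$, and applying $k$ gives $n=m$. Hence $c^n\in Z$ and $\ell'\subset xA$, a contradiction. This proves the first claim.

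Locked lines meet exactly the same rails, since for $z\in Z$ the slots $(ya^t)^+$ and $(yza^t)^+=(ya^tz)^+$ lie on one rail. The line $xb\gen a$ meets the rail of $x^+$ and $\ell'$ does not. This proves the second claim.
\end{proof}

\begin{remark}\label{rmk:reflection}
We may replace $(a,b,h,k,J)$ by $(a^{-1},b^{-1},-h,-k,J^{-1})$. This exchanges upper and lower slots and preserves the lines and the rails. It replaces $c$ by $a^{-1}c^{-1}a$, so it also preserves $Z$ and $A$. Therefore every construction that we make at large positive heights can also be made at large negative heights.
\end{remark}

\subsection{Compatible words and error correction}
To each $s\in J\cup\{b\}$ we associate a \emph{block}, which is the following sequence of steps:
\[ B_s:=\begin{cases} a\,a\,s\,a\,a&\text{if }k(s)\geq0,\\ a\,a\,b\,s\,a\,a&\text{if }k(s)<0.\end{cases} \]
By \eqref{eq:jumps}, the value of $k$ on every prefix of a block lies in $[0,1]$. If $k(B_s)=0$, then $k(s)=0$ and $k$ vanishes on every prefix.

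A \emph{word} will be a finite sequence whose terms are blocks or the letter $a$. We use the same symbol for a word and for its value in $G$. These values form a monoid $\Sigma$ that generates $G$ as a group, and every nonempty word has positive height.

Reading a word from a vertex $x$ gives a walk in $X$, which we prolong by $a$-edges in both directions. The height is nondecreasing along this walk. The \emph{span} of a block of the walk is the open interval between the heights of its first and last vertices.

\begin{definition}[Compatible words]\label{def:compatible}
A pair of words $(U,V)$ is \emph{compatible at} $(x,y)\in G^2$ if $\abs{k(x)-k(y)}<1$ and, when $U$ is read from $x$ and $V$ is read from $y$, every block of either walk is of one of the following two types.
\begin{itemize}
\item \emph{Joint block}: the other walk reads the same block, starting from a vertex with the same value of $\varphi$.
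\item \emph{Solo block}: its span is disjoint from all spans of the other walk, which therefore follows a single line $\ell$ at these heights. Moreover, the \emph{offset} $k(u)-k(\ell)$ lies in $[-1,1]$ for every vertex $u$ of the block, and is greater than $-1$ for the last vertex.
\end{itemize}
The pair $(U,V)$ is \emph{balanced} if it is compatible at $(1,1)$ and $\varphi(U)=\varphi(V)$.
\end{definition}

\begin{remark}\label{rmk:concatenation}
Compatibility depends on $x$ and $y$ only through $\varphi(y)-\varphi(x)$. Every pair $(U,U)$ is balanced, and if $(U,V)$ is balanced, then so is $(V,U)$. Suppose that $(U,V)$ is compatible at $(x,y)$, that $\varphi(xU)=\varphi(yV)$, and that $(U',V')$ is balanced. Then $(UU',VV')$ is compatible at $(x,y)$, because the old spans lie below the height $h(xU)$ and the new spans lie above it.
\end{remark}

We will often describe a pair of words by listing blocks in order and saying which walk reads each of them. It is then understood that enough letters $a$ are inserted for each span to lie above all the previous ones. In this situation a block $B$ whose first vertex has offset $\delta$ is a solo block provided that
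\begin{equation}\label{eq:solo}
-1\leq\delta\leq0\qquad\text{and}\qquad\delta+k(B)>-1.
\end{equation}

The absence of free subsemigroups is used only in the next lemma, which is the standard verification of the Ore condition. For nilpotent groups, explicit words of this kind are given by the semigroup identities of Mal'cev \cite{Malcev}.

\begin{lemma}\label{lemma:Ore}
If $u,v\in G$ and $h(u)=h(v)>0$, then there are products $W$ and $W'$ of the same number of factors from $\{u,v\}$ such that $uW=vW'$. Moreover, $G=\Sigma\Sigma^{-1}$.
\end{lemma}
\begin{proof}
Take two distinct positive words with the same value at $(u,v)$. Applying $h$ shows that they have the same length. Cancelling their longest common prefix proves the first claim.

For $u,v\in\Sigma\setminus\{1\}$, the first claim applied to $uv$ and $vu$ gives $u\Sigma\cap v\Sigma\neq\emptyset$. Hence $\Sigma^{-1}\Sigma\subset\Sigma\Sigma^{-1}$. It follows that $\Sigma\Sigma^{-1}$ is a subgroup containing $\Sigma$, so it equals $G$.
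\end{proof}

If two walks are at the vertices $x$ and $xg$, then reading $U$ and $V$ makes them meet exactly when $g=UV^{-1}$. We show that every error $g$ in the commutator subgroup can be corrected in this way by a balanced pair.

\begin{lemma}\label{lemma:commutators}
The set $E:=\{UV^{-1}:(U,V)\text{ is balanced}\}$ is a normal subgroup of $G$ that contains $[G,G]$.
\end{lemma}
\begin{proof}
We first claim that
\begin{equation}\label{eq:left quotient}
U^{-1}V\in E\qquad\text{for every balanced pair }(U,V).
\end{equation}
We may assume that the words are nonempty. By Lemma~\ref{lemma:Ore} we have $UW=VW'$, where $(W,W')$ is a concatenation of pairs of the forms $(U,U)$, $(U,V)$, $(V,U)$ and $(V,V)$. The pair $(W,W')$ is balanced by Remark~\ref{rmk:concatenation}, and $U^{-1}V=W(W')^{-1}$.

Next let $g\in G$, and use Lemma~\ref{lemma:Ore} to write $g=YY_0^{-1}$ with words $Y$ and $Y_0$. If $(U,V)$ is balanced, then \eqref{eq:left quotient} gives a balanced pair $(W,W')$ with $(UY)^{-1}(VY)=W(W')^{-1}$. Thus
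\[ g^{-1}(U^{-1}V)g=(Y_0W)(Y_0W')^{-1}\in E. \]
Every element $VU^{-1}$ of $E$ is conjugate to $U^{-1}V$, so $E$ is invariant under conjugation.

Clearly $E$ contains the identity and is closed under inverses. Let $(U,V)$ be balanced and let $e\in E$. Writing $V^{-1}eV=W(W')^{-1}$ with $(W,W')$ balanced, we get
\[ UV^{-1}e=(UW)(VW')^{-1}\in E. \]
Hence $E$ is a normal subgroup, and the two words of any balanced pair are equal in $G/E$.

It remains to show that $G/E$ is abelian. Let $B$ be a block and set $\kappa:=k(B)$. For every integer $n\geq h(B)$ the pair $(Ba^n,a^nB)$ is balanced, since \eqref{eq:solo} holds for $\delta=0$ and for $\delta=-\kappa$. So in $G/E$ the block $B$ commutes with $a^n$ and $a^{n+1}$. It follows that $a$ is central in $G/E$.

Let $B'$ be another block, and assume without loss of generality that $\kappa':=k(B')\geq\kappa$. Consider the following schedule:
\[
\begin{array}{l|cccc}
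\text{walk}&\text{first}&\text{second}&\text{first}&\text{second}\\
\text{block}&B&B'&B'&B\\ \hline
\text{initial offset}&0&-\kappa&\kappa-\kappa'&-\kappa\\
\text{final offset}&\kappa&\kappa'-\kappa&\kappa&0
\end{array}
\]
All four blocks satisfy \eqref{eq:solo}. We append letters $a$ to one of the words so that both contain equally many outside their blocks, and obtain a balanced pair. Since $a$ is central in $G/E$, this gives $BB'=B'B$ in $G/E$. The blocks and $a$ generate $G$, so $G/E$ is abelian.
\end{proof}

\begin{proposition}[Error correction]\label{prop:correction}
If $x,y\in G$ and $\abs{k(x)-k(y)}<1$, then there is a pair $(U,V)$ compatible at $(x,y)$ such that $xU=yV$.
\end{proposition}
\begin{proof}
We first correct the error in the abelianization. Modulo the normal subgroup $\gen a[G,G]$, the element $x^{-1}y$ is a product of blocks and inverses of blocks. Assign the former blocks to the first walk and the latter blocks to the second walk. Once all of them have been read, in any order, the two walks have the same value of $k$.

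We begin with the blocks on which $k$ vanishes. During these the offset stays in $(-1,1)$, so they are solo blocks. Afterwards, as long as some block is unread, we let a walk with the smaller current value of $k$ read one of its remaining blocks, breaking ties arbitrarily. This walk does have a block left, since $k$ is positive on all unread blocks and the final values of $k$ agree. By induction, the two values of $k$ always differ by at most $1$ and each of these blocks satisfies \eqref{eq:solo}.

After appending letters $a$ to one of the words, we have a pair $(U_0,V_0)$ compatible at $(x,y)$ such that
\[ g:=(xU_0)^{-1}yV_0\in[G,G]. \]
In particular $\varphi(xU_0)=\varphi(yV_0)$. By Lemma~\ref{lemma:commutators}, $g=U_1V_1^{-1}$ for a balanced pair $(U_1,V_1)$. Then $xU_0U_1=yV_0V_1$, and $(U_0U_1,V_0V_1)$ is compatible at $(x,y)$ by Remark~\ref{rmk:concatenation}.
\end{proof}

We will use compatibility through the following estimates.

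\begin{lemma}\label{lemma:offsets}
Let $u$ be a vertex of one of the two walks of a compatible pair, and let $w$ be a vertex of the other walk.
\begin{enumerate}[label=(\roman*)]
\item\label{off:same} If $h(w)=h(u)$, then $\abs{k(w)-k(u)}\leq1$.
\item\label{off:landing} If $w$ is a landing vertex and $h(w)=h(u)+1$, then $-1<k(w)-k(u)\leq1$.
\item\label{off:both} If $u$ and $w$ are both landing vertices and $h(w)=h(u)$, then $k(w)=k(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{off:same}, suppose first that the common height lies in no span. Then the difference of the values of $k$ is either the initial one or the one at the end of the last preceding block, so it lies in $[-1,1]$. In the span of a solo block, the bound is part of Definition~\ref{def:compatible}. In the span of a joint block, $u$ and $w$ correspond to two prefixes of this block with the same height. These prefixes are equal or differ by one jump, and \eqref{eq:jumps} applies.

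For \ref{off:landing}, consider the block that contains the jump $s$ landing at $w$. Its span contains both $h(w)$ and $h(w)-1$. If it is a solo block, then $k(w)-k(u)$ is the offset of its last vertex, which lies in $(-1,1]$. If it is a joint block, then $u$ corresponds to a prefix that ends before the jump. All steps before the jump have height $1$, so $h(s)\in\{0,1\}$. By \eqref{eq:jumps} the block is $aasaa$, and $k(w)-k(u)=k(s)\in[0,1]$.

In \ref{off:both}, the spans of the two blocks intersect, so the blocks are joint. A block contains at most one jump, and hence $\varphi(u)=\varphi(w)$.
\end{proof}

\section{Arches between lines}\label{sec:arches}

We now join two lines by a path whose complement can still be matched along the rails.

\begin{definition}[Arch]\label{def:arch}
Let $\ell$ and $\ell'$ be distinct lines and let $T\in\R$. An \emph{arch} between $\ell$ and $\ell'$ above $T$ is a double ray $Q$ in $X$ with the following properties.
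\begin{enumerate}[label=(\alph*)]
\item\label{arch:low} The vertices of $Q$ of height at most $T$ are exactly the vertices of $\ell\cup\ell'$ of height at most $T$, and $Q$ contains both $a$-edges at each of them.
\item\label{arch:alternating} The set of all slots of the vertices of $Q$ is alternating.
\end{enumerate}
\end{definition}

By \ref{arch:low}, the two ends of an arch descend along $\ell$ and $\ell'$, so it has only finitely many vertices above the height $T$.

\begin{proposition}\label{prop:arch}
If the lines $\ell$ and $\ell'$ are not locked, then for every $T\in\R$ there is an arch between them above $T$. If $J=\emptyset$, then the arch can be chosen as the union of two strictly descending rays with a common first vertex.
\end{proposition}
\begin{proof}
\emph{Step 1: two walks that meet.}
We construct two ascending walks $\gamma$ and $\gamma'$, which come from height $-\infty$ along $\ell$ and $\ell'$.

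Suppose that the values of $k$ on the two current lines differ by at least $1$. On the line with the smaller value, we choose a vertex $x$ as in Lemma~\ref{lemma:locked}, higher than $T$ and than all previous $b$-steps. The walk on this line takes the step from $x$ to $xb$. The rail of this step is not met by the other walk, the new pair of lines is not locked, and the difference of the values of $k$ has decreased by $1$. After finitely many such steps the difference is less than $1$.

Fix $T_1>T$ above all these $b$-steps. Since the current lines were distinct at all times, we have the following property.
\begin{equation}\label{eq:low rails}
\parbox{0.8\textwidth}{If both walks meet a rail of level less than $T_1$, then they meet it in two distinct $a$-edges.}
\end{equation}
Choose a vertex of height at least $T_1$ on each current line, and continue the walks from these vertices by the words given by Proposition~\ref{prop:correction}. Then $\gamma$ and $\gamma'$ end at a common vertex of height at least $T_1$, and Lemma~\ref{lemma:offsets} applies to all their vertices of height at least $T_1$.

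\emph{Step 2: the slots of a single walk.}
Let $(x_i)$ be the vertices of one of the walks, and order their slots as
\[ \dots,\ x_i^-,\ x_i^+,\ x_{i+1}^-,\ x_{i+1}^+,\ \dots \]
We claim the following.
\begin{equation}\label{eq:one walk}
\parbox{0.8\textwidth}{Two terms of this sequence lie on the same rail only if they are $x_i^+$ and $x_{i+1}^-$, where $x_{i+1}\in\{x_ia,x_ib\}$.}
\end{equation}
The two slots of one vertex have different levels, so suppose that the terms belong to $x_i$ and $x_j$ with $i<j$. Then $h(x_j)-h(x_i)\leq1$. Any two jumps are separated by at least four $a$-steps, so there is at most one jump between $x_i$ and $x_j$. By \ref{R1} we have $x_i^{-1}x_j\in\gen{a,b}$, so there cannot be exactly one. Thus every step between $x_i$ and $x_j$ has height $1$, and \eqref{eq:one walk} follows. In particular, each walk is a path.

All jumps start at height at least $T_1+2$. Hence in each walk the slots of level less than $T_1$ precede all the other slots.

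\emph{Step 3: the first contact.}
A \emph{contact} is a pair $(\sigma,\sigma')$, consisting of a slot of $\gamma$ and a slot of $\gamma'$, that lie on a common rail of level at least $T_1$. There are finitely many contacts, and the common last vertex provides one. Choose a contact $(\sigma,\sigma')$ that is minimal for the product of the two orders, and let $\rho$ be its rail. We cut $\gamma$ at the vertex of $\sigma$ and $\gamma'$ at the vertex of $\sigma'$.

If a vertex $u$ lies on both of the cut paths, then $u^-$ has level at least $T_1$ by \eqref{eq:low rails}. So $(u^-,u^-)$ is a contact, and minimality gives $\sigma=\sigma'=u^-$. In all other cases the cut paths are disjoint.

If a vertex is entered by an $a$-step or a $b$-step, then its lower slot is on the same rail as the preceding slot. By minimality, each of $\sigma$ and $\sigma'$ is therefore either an upper slot or the lower slot of a landing vertex. Up to exchanging the two paths, there are three cases.
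\begin{enumerate}[label=(\arabic*)]
\item Suppose that $\sigma=x^+$ and $\sigma'=y^+$. Then $x\neq y$. By \ref{R1}, \ref{R2} and Lemma~\ref{lemma:offsets}\ref{off:same}, we may assume that $y=xc$. We join the paths through the vertex $w:=xb=ya$, which is higher than all their vertices.
\item Suppose that $\sigma=x^+$ and $\sigma'=w^-$. By \ref{R1} and Lemma~\ref{lemma:offsets}\ref{off:landing}, we have $k(w)-k(x)\in\{0,1\}$. By \ref{R3} the two slots are adjacent, and we join the paths by the edge $\{x,w\}$.
\item Suppose that both slots are lower slots. By \ref{R2} and Lemma~\ref{lemma:offsets}\ref{off:both}, they are the same slot $w^-$. The paths then have exactly their last vertex $w$ in common.
\end{enumerate}
In each case we obtain a double ray $Q$ that satisfies Definition~\ref{def:arch}\ref{arch:low}. If $J=\emptyset$, then only the first case occurs, and $Q$ consists of two strictly descending rays from $w$.

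\emph{Step 4: the slots of $Q$ are alternating.}
The set $D$ of slots of $Q$ consists of $w^-$, $w^+$, the slots of $\gamma$ up to $\sigma$, and the slots of $\gamma'$ up to $\sigma'$.

By \eqref{eq:one walk}, no slot of $\gamma$ before $\sigma$ and no slot of $\gamma'$ before $\sigma'$ lies on $\rho$. So in the three cases, $D\cap\rho$ consists of three, two, or one consecutive slots, respectively.

The rail of $w^+$ has level $h(w)$, and it contains no other element of $D$. Indeed, if $\sigma$ is an upper slot, then the slots of $\gamma$ up to $\sigma$ have level at most $h(w)-1$. If $\sigma=w^-$, then $w^+$ is a slot of $\gamma$, and \eqref{eq:one walk} excludes earlier slots of $\gamma$ from its rail. The same reasoning applies to $\gamma'$.

On any other rail of level at least $T_1$, minimality of the contact shows that at most one of the paths contributes to $D$. By \eqref{eq:one walk}, it contributes one slot or two adjacent slots. Finally, by \eqref{eq:low rails} and Step 2, a rail of level less than $T_1$ meets $D$ in the empty set, in one edge, or in two distinct $a$-edges. The signs alternate in all these cases.
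\end{proof}

\section{Spanning rays and double rays}\label{sec:spanning}

In this section we prove Theorem~\ref{thm:main}. Let $F$ be a spanning subgraph of $X$. A vertex is \emph{regular} in $F$ if it has degree $2$ and has one rail edge of $F$ at each of its slots.

\begin{definition}[Admissible subgraph]
A spanning subgraph $F$ of $X$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}[label=(\alph*)]
\item Every component of $F$ is a double ray, except for at most one, which is a ray.
\item All but finitely many vertices are regular in $F$.
\item There is $T_0>0$ such that at every vertex $x$ with $\abs{h(x)}\geq T_0$, the edges of $F$ are the two $a$-edges.
\end{enumerate}
\end{definition}

The height is strictly monotone along any path of regular vertices. So each end of a component of an admissible subgraph eventually follows a line, either upward or downward. Conversely, each line is followed by exactly one upward end and exactly one downward end. A component is \emph{monotone} if all its vertices are regular. Such a component has one end in each direction, and all but finitely many components are monotone.

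\begin{lemma}[Joining two ends]\label{lemma:surgery}
Let $F$ be admissible. Suppose that two distinct components of $F$ have upward ends along lines $\ell$ and $\ell'$ that are not locked. For every sufficiently large $T$, there is an admissible subgraph $F'$ with the same vertex degrees as $F$ that has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{surg:low} The graphs $F$ and $F'$ have the same edges at every vertex of height at most $T$.
\item\label{surg:high} Above the height $T$, the two upward rays along $\ell$ and $\ell'$ are replaced by a finite path joining their first vertices. Every other upward ray is replaced by an upward ray with the same first vertex.
\end{enumerate}
The analogous statement holds for downward ends.
\end{lemma}
\begin{proof}
Take $T\geq T_0$. Above the height $T$, the graph $F$ consists of one ray on each line. The first vertices of these rays are the vertices with height in $(T,T+1]$. By Proposition~\ref{prop:arch} there is an arch $Q$ between $\ell$ and $\ell'$ above $T+1$. Let $D$ be the set of its slots.

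Remove from $F$ all edges with both endpoints above the height $T$. Add the edges of $Q$ with both endpoints above this height. For every rail $\rho$ of level greater than $T$, also add the perfect matching of $\rho\setminus D$ from Remark~\ref{rmk:matching}. The resulting graph $F'$ satisfies \ref{surg:low}.

Let $x$ be a vertex with $h(x)>T$. If $x\in Q$, then by Definition~\ref{def:arch}\ref{arch:low} its edges in $F'$ are exactly its two edges in $Q$. If $x\notin Q$, then $x^+$ is covered by one matching edge. The slot $x^-$ is covered by one matching edge if $h(x)>T+1$, and by the old $a$-edge otherwise. Hence $x$ is regular, and its neighbors in $F'$ are not on $Q$. Following $F'$ upward from $x$ we never stop, and following it downward we reach a vertex outside $\ell\cup\ell'$ with height in $(T,T+1]$. This proves \ref{surg:high}.

Consequently, the two given components are merged and no others are. At least one of the two was a double ray, so the merged component is infinite. The degrees have not changed, and the new non-regular vertices lie in the finite part of $Q$ above $T$. On all sufficiently high rails we have chosen the $a$-edges. Thus $F'$ is admissible. The statement for downward ends follows from Remark~\ref{rmk:reflection}.
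\end{proof}

Two given ends may be locked or may point in opposite directions. We deal with both problems by passing through an auxiliary component.

\begin{lemma}\label{lemma:auxiliary}
Suppose that $[G:A]\geq3$. Let $F$ be admissible and let $\ell$ and $\ell'$ be lines. Then there are infinitely many monotone components of $F$ whose upward line is not locked with $\ell$ and whose downward line is not locked with $\ell'$.
\end{lemma}
\begin{proof}
If $Z$ is trivial, then locked lines are equal. In this case at most two of the infinitely many monotone components are excluded.

Otherwise $Z=\gen{c^n}$ for some $n\geq1$. The function $k$ maps the lines in a given left coset of $A$ bijectively onto a coset of $n\Z$ in $\R$. Thus each left coset of $A$ contains $2R/n+O(1)$ lines with $\abs k\leq R$. Since there are at least three such cosets, at least $6R/n-O(1)$ monotone components have an upward line with $\abs k\leq R$.

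A monotone component contains at most $2T_0$ $b$-edges, so the values of $k$ on its upward and downward lines differ by at most $2T_0$. Therefore each of the two conditions in the statement excludes at most $2R/n+O(1)$ of the components just counted. Letting $R\to\infty$ proves the claim.
\end{proof}

\begin{proposition}\label{prop:absorption}
Suppose that $[G:A]\geq3$. Let $F$ be admissible, let $P$ be a finite path in $F$, and let $v\in G$. By at most three applications of Lemma~\ref{lemma:surgery}, one obtains an admissible subgraph in which $P$ and $v$ are contained in a single component.
\end{proposition}
\begin{proof}
Let $L$ and $L'$ be the components containing $P$ and $v$, and assume that they are distinct. In each application of Lemma~\ref{lemma:surgery}, we take $T$ larger than $\abs h$ on $P\cup\{v\}$. In particular, $P$ is preserved.

Choose an end of $L$ and an end of $L'$. Suppose that they point in the same direction. By Lemma~\ref{lemma:auxiliary}, we can join the chosen end of $L$ to a monotone component other than $L$ and $L'$. The component of $P$ then has an end in the opposite direction, while the component of $v$ still has an end in the original direction.

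By symmetry, we may now assume that $L$ has an upward end along a line $\ell$ and that $L'$ has a downward end along a line $\ell'$. Choose a component $M\notin\{L,L'\}$ as in Lemma~\ref{lemma:auxiliary}. First join the upward ends of $L$ and $M$, which changes no downward end. Then join the downward ends of $M$ and $L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider first the case $[G:A]\leq2$. Then $A$ is normal in $G$. The homomorphism $\varphi$ is injective on $A$ and invariant under conjugation, so $A$ is central. Since $G/A$ is cyclic, $G$ is abelian, and hence $A=\gen{a,b}\cong\Z^2$. It follows that $X$ has a spanning subgraph isomorphic either to the square grid or to the Cartesian product of the square grid with an edge. The grid has a spanning ray and a spanning double ray, given by a spiral and a double spiral. The product of either one with an edge is a ladder, which can be traversed rung by rung. This proves the theorem in the first case.

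Now suppose that $[G:A]\geq3$, and enumerate $G=\{v_1,v_2,\dots\}$. Let $F_0$ be the union of all lines, and let $P_0$ be the path consisting of the identity vertex. Given a finite path $P_{n-1}$ in an admissible subgraph $F_{n-1}$, we apply Proposition~\ref{prop:absorption} with $v=v_n$ and call the result $F_n$. All degrees in $F_n$ equal $2$, so there is a finite path $P_n\subset F_n$ that contains $v_n$ and properly extends $P_{n-1}$ at both ends. The union of the paths $P_n$ is a spanning double ray.

To get a spanning ray, let $F_0$ instead be the union of the matchings given by Remark~\ref{rmk:matching} for the alternating set $D=\{1^-\}$. The identity has degree $1$ in $F_0$, and every other vertex is regular. Every vertex has an upward edge, so there are no finite components, and $F_0$ is admissible. We repeat the construction, with paths $P_n$ that start at the identity and are extended at their other end. Their union is a spanning ray.
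\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Nilpotent groups}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
A finitely generated nilpotent group has polynomial growth \cite{Wolf}, so it has no free subsemigroup. By Theorem~\ref{thm:main}, it suffices to check that $G/[G,G]$ has torsion-free rank at least $2$.

Suppose that the rank is at most $1$, and let $(G_i)$ be the lower central series of $G$. The group $G_2/G_3$ is a quotient of the exterior square of $G/G_2$, so it is finite. Each $G_{i+1}/G_{i+2}$ is a quotient of $(G_i/G_{i+1})\otimes(G/G_2)$, so all the later factors are finite too. Hence $[G,G]$ is finite and $G$ is virtually cyclic, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torsion-free}]
A nontrivial torsion-free virtually cyclic group is isomorphic to $\Z$. This case is covered by the theorem of Nash-Williams \cite{NW:knights} that every connected Cayley graph of an infinite finitely generated abelian group has a spanning double ray. In all other cases Theorem~\ref{thm:nilpotent} applies.
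\end{proof}

\subsection{Decomposition into two double rays}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
The images of $a$ and $b$ form a basis of $\Z^2$, so the Cayley graph $X$ is $4$-regular. If $G$ is abelian, then $X$ is the square grid, which decomposes into two spanning double rays by \cite{NW:lattice}.

Suppose that $G$ is not abelian. In Lemma~\ref{lemma:coordinates} we may use either of the ordered pairs $(a,b)$ and $(b,a)$, with $J=\emptyset$. Both give the same height function and the same rails. For both we have $[G:A]\geq3$, by the first paragraph of the proof of Theorem~\ref{thm:main}.

Consider partitions of the edges of $X$ into two $2$-regular spanning subgraphs $F$ and $\bar F$, such that $F$ is admissible for $(a,b)$ and $\bar F$ is admissible for $(b,a)$. One such partition is that into $a$-edges and $b$-edges. We claim that this class of partitions is preserved when Lemma~\ref{lemma:surgery} is applied to $F$ with an arch as in the last sentence of Proposition~\ref{prop:arch}.

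It suffices to consider upward ends. Let $\bar F'$ be the complement of the new graph $F'$. The only non-regular vertex of $F'$ above the height $T$ is the top of the arch. Its two edges in $F'$ descend, so its two edges in $\bar F'$ ascend. The highest vertex of a finite cycle in $\bar F'$ has two descending edges, so its height is at most $T$. Such a cycle would already be contained in $\bar F$, which is impossible. Hence all components of $\bar F'$ are double rays. The other two conditions of admissibility pass directly from $F'$ to its complement, proving the claim.

We can therefore apply Proposition~\ref{prop:absorption} to the two parts in turn. Taking $T$ large at each step, we preserve a given finite path in each part. As in the proof of Theorem~\ref{thm:main}, we get two increasing sequences of paths whose unions are edge-disjoint spanning double rays. Since $X$ is $4$-regular, these cover all its edges.
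\end{proof}

\section{On sharpness of Theorem~\ref{thm:main}}\label{sec:sharp}

Neither hypothesis of Theorem~\ref{thm:main} can simply be dropped. The free group of rank two maps onto $\Z^2$, but it has infinitely many ends, so its Cayley graphs have no spanning ray and no spanning double ray. An infinite virtually cyclic group has no free subsemigroup, but it has two ends, so its Cayley graphs have no spanning ray. In particular, Theorem~\ref{thm:nilpotent} shows that a Cayley graph of a finitely generated nilpotent group has a spanning ray if and only if it is one-ended.

The hypothesis on the lines in Proposition~\ref{prop:arch} cannot be dropped either. In the square grid all lines are locked. Suppose that there were an arch between two lines at distance $2$. The construction of Lemma~\ref{lemma:surgery} would continue the line between them to arbitrarily large heights without meeting the arch, which contradicts planarity.

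Our argument needs infinite rails and a height function defined on the whole group. It therefore says nothing about finite nilpotent groups, or about spanning double rays in two-ended ones. It also does not cover virtually nilpotent groups whose abelianization has torsion-free rank less than two, such as many crystallographic groups. Thus we do not answer the following question.

\begin{question}
Does every one-ended Cayley graph of polynomial growth have a spanning double ray?
\end{question}

\end{document}
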